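\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\mes}{\operatorname{mes}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Equidecomposability through division by two]
{Bounded remainder sets, cut-and-project sets, and equidecomposability through division by two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Etkind, Grepstad, Kolountzakis and Lev deduced two results on equidecomposability with measurable pieces from the measurable Hall's theorem. One concerns bounded remainder sets of equal measure, and the other concerns the windows of bounded distance equivalent cut-and-project sets. We give short, self-contained proofs of both. In the first case the equidecomposition is given by an explicit formula. In the second, the main observation is that a fractional matching needs to be rounded only to half-integers, provided that each of the two sets has first been divided by two.
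\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a group of translations of $\R^n$. Two sets are \emph{$G$-equidecomposable} if one can be cut into finitely many pieces which, once moved by elements of $G$, form a partition of the other. Finding measurable pieces is usually much harder than finding arbitrary ones. In Tarski's circle squaring problem, more than twenty-five years separate Laczkovich's solution \cite{Lac90} from the first measurable one \cite{GMP17}.

Etkind, Grepstad, Kolountzakis and Lev \cite{EGKL25} proved that an equidecomposition with measurable pieces exists, up to measure zero, in two situations: for bounded remainder sets of equal measure, and for Riemann measurable windows whose cut-and-project sets are bounded distance equivalent. Both of their proofs are reductions to the measurable Hall's theorem of Cie\'sla and Sabok \cite{CS22}, which supplies the measurability.

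The purpose of this note is to prove both results directly and in full generality. We use only textbook facts, chiefly weak compactness, the Krein--Milman and Radon--Nikodym theorems, and the Borel--Cantelli lemma.

\subsection{}
The proof in \cite{CS22} follows a scheme due to Marks and Unger \cite{MU17}. One constructs a bounded real flow, rounds it to an integer flow, and converts that flow into a matching. Bowen, Kun and Sabok \cite{BKS22} gave a shorter version of this scheme. It rests on the existence of a \emph{connected toast} (a nested family of finite tiles with a connectivity property), on two rounding procedures which run through the toast, and on a F{\o}lner tiling theorem.

Closest to our argument is another paper by the same authors \cite{BKS21}, which starts from an extreme point of the set of measurable fractional matchings. Such a point is integral except on a family of bi-infinite paths. These paths are the real obstacle, since they may have no measurable perfect matching \cite{Lac88}. In \cite{BKS21} they are eliminated with the help of families of cycles built from a connected toast.

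We observe that the paths do not have to be eliminated. Giving their edges the weight $1/2$ shows that if $A$ and $B$ admit a fractional matching, then two copies of $A$ are equidecomposable with two copies of $B$. It is therefore enough to present each of the given sets as two copies of a smaller set. This is a parity problem about one set at a time, and it has a short solution when $G$ has rank at least $n+2$. When the rank is $n+1$, the orbits are linearly ordered and one can write down an order preserving matching. No flows, tilings or toasts are needed, nor any form of Hall's theorem.

The individual ingredients have precedents, which are indicated where they are used. What appears to be new is the use of division by two in place of the rounding step.

\subsection{}
Section \ref{s:frac} contains the argument just outlined for rank at least $n+2$. Section \ref{s:brs} proves the result on bounded remainder sets, and depends only on the conventions of Section \ref{ss:conv}. In Section \ref{s:bde} we average a bounded distance equivalence to obtain a fractional matching of the windows, and deduce the result on cut-and-project sets.

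The further results in \cite[Section 5]{EGKL25}, on Riemann measurable and polytope pieces, do not involve the measurable Hall's theorem and are not revisited here.

\section{Equidecomposability and fractional matchings}
\label{s:frac}

\subsection{Piecewise translations}
\label{ss:conv}
Throughout, $G$ is a finitely generated dense subgroup of $\R^n$. Thus $G \cong \Z^r$, and density forces $r \ge n+1$. We write $\mes$ for Lebesgue measure.

A \emph{piecewise translation} is a measurable map $\varphi$ from a measurable subset of $\R^n$ into $\R^n$, such that $\varphi(x)-x$ takes only finitely many values, all of them in $G$. Such a map is finite-to-one, and takes each measurable set to a measurable set of no larger measure. We write $A \sim B$ if, after removing null sets, there is a bijective piecewise translation from $A$ onto $B$. This says exactly that $A$ and $B$ are $G$-equidecomposable up to measure zero with measurable pieces.

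We use two conventions. First, since $G$ is countable, every null set is contained in a null union of cosets of $G$. We discard such unions freely, so a property which holds a.e.\ may be assumed to hold everywhere. Second, every choice among finitely many points is made according to the lexicographic order of $\R^n$. The resulting objects are measurable, because their value at $x$ is determined by countably many measurable conditions on the points $x+g$, $g \in G$.

\subsection{Fractional matchings}

\begin{definition}
A \emph{fractional matching} between two bounded measurable sets $A, B \subset \R^n$ is a function $w(x,y) \ge 0$ on $\R^n \times \R^n$ which vanishes unless $y-x$ lies in a certain finite set $F \subset G$, such that $x \mapsto w(x,x+g)$ is measurable for each $g \in F$, and
\begin{equation}
\label{eq:frac}
\sum_y w(x,y) = \one_A(x) \quad \text{a.e.}, \qquad
\sum_x w(x,y) = \one_B(y) \quad \text{a.e.}
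\end{equation}
\end{definition}

The next lemma is the known description of extreme points mentioned in the introduction, see \cite{BKS21}. We include a proof.

\begin{lemma}
\label{lem:half}
If $A$ and $B$ admit a fractional matching, then they admit one with values in $\{0, \frac12, 1\}$.
\end{lemma}

\begin{proof}
After translating $B$ by an element of $G$, we may assume that $A$ and $B$ are disjoint. Fix the set $F$ of the given fractional matching. The fractional matchings with this $F$, viewed as tuples $(w(x,x+g))_{g \in F}$, form a nonempty, closed, bounded and convex subset of $L^2(\R^n)^F$. This subset is weakly compact, so it has an extreme point $w$.

Form a bipartite graph by joining $x \in A$ to $y \in B$ whenever $0 < w(x,y) < 1$. Let $\deg(x)$ be the number of edges at a point $x \in \R^n$, and let $V = \{x : \deg(x) > 0\}$. By \eqref{eq:frac} we have $\deg \ge 2$ on $V$.

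Almost every coset of $G$ contains no cycle of this graph. Indeed, suppose otherwise. Since $G$ is countable, there are $\eps>0$, distinct $t_1, \dots, t_{2k} \in G$ and a set $Z$ of positive measure, such that for each $z \in Z$ the points $z+t_1, \dots, z+t_{2k}$ form a cycle whose weights all exceed $\eps$. We may take $Z$ of diameter less than $\min_{i \ne j} |t_i - t_j|$, and then these cycles are pairwise disjoint. Add $\eps$ and $-\eps$ alternately to the weights along each of them. This operation and its opposite produce two different fractional matchings with average $w$, a contradiction.

Now identify $G$ with $\Z^r$, let $Q_N = \{-N, \dots, N\}^r$, and choose $c$ with $F \subset Q_c$. For a.e.\ $x$, the graph induced on $V \cap (x + Q_{N+c})$ is a finite forest which contains all the edges at points of $x + Q_N$. The sum of the degrees in a finite forest is at most twice the number of vertices, so
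\[
\sum_{g \in Q_N} \deg(x+g) \le 2 \sum_{g \in Q_{N+c}} \one_V(x+g).
\]
Integrating over $\R^n$, dividing by $\# Q_N$ and letting $N \to \infty$, we obtain $\int \deg \le 2 \mes V$. Hence $\deg = 2$ a.e.\ on $V$. So \eqref{eq:frac} remains true if every value of $w$ in $(0,1)$ is replaced by $\frac12$.
\end{proof}

\subsection{Division by two}
We next split a set into pairs of points. To do this we arrange the points in a forest where each has finitely many descendants, and then count the descendants modulo two. The forest comes from linking sparser and sparser nets by short paths, in the spirit of \cite[Theorem 2.6]{CGMT21}. The idea of extracting a matching from such a forest can be found in \cite{HP03}.

\begin{lemma}
\label{lem:two}
Suppose that $r \ge n+2$, and let $W \subset \R^n$ be a bounded measurable set with nonempty interior. Then, up to measure zero, there is an exactly two-to-one piecewise translation $\pi$ from $W$ onto a subset of $W$.
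\end{lemma}

\begin{proof}
\emph{Step 1: nets and paths.}
Since $G$ is dense, $W$ contains a half-open parallelepiped $X$ whose edge vectors generate a lattice $H \subset G$. We identify $X$ with $\R^n/H$. The group $G/H$ has rank at least two, so some $u,v \in G$ generate a copy of $\Z^2$ in it. Call the four points $x \pm u$, $x \pm v \pmod H$ the neighbors of $x \in X$. This makes $X$ a disjoint union of square grids. Below, ``distance'' refers to this graph, and is infinite between different grids.

For each $k \ge 0$ there is a measurable set $U_k \subset X$ whose points are at mutual distances at least $2^k$, while every point of $X$ is at distance less than $2^k$ from $U_k$. To obtain it, partition $X$ into finitely many measurable sets, of Euclidean diameter so small that distinct points of the same set are at distance at least $2^k$. Go through these sets in turn, and from each take all the points at distance at least $2^k$ from those taken earlier. Note that $U_0 = X$. The sets $U_k + iu + jv \pmod H$ with $0 \le i,j < 2^{k-1}$ are disjoint, and therefore $\mes U_k \le 4^{1-k} \mes X$.

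Let $T_k : X \to X$ fix the points of $U_{k+1}$ and move every other point to a neighbor closer to $U_{k+1}$. This is a piecewise translation. Put
\[
S_k = \bigcup_{j \ge 0} T_k^j (U_k).
\]
Only the terms with $j < 2^{k+1}$ are needed, so $\mes S_k \le 2^{3-k} \mes X$. Since $S_0 = X$, the Borel--Cantelli lemma shows that for a.e.\ $x \in X$ there is a largest $k$ with $x \in S_k$. We call it the \emph{level} of $x$ and denote it by $\ell(x)$.

\emph{Step 2: the forest.}
Define a piecewise translation $P : W \to X$ as follows. If $x \in X$, let $P(x) = T_{\ell(x)}(x)$. If $x \in W \setminus X$, let $P(x)$ be the point of $X$ congruent to $x$ modulo $H$.

Suppose that $x \in X$ has level $k$. Then $P(x) \in S_k$, so the level of $P(x)$ is at least $k$. Also $x \notin U_{k+1}$, because $U_{k+1} \subset S_{k+1}$, and so $P(x)$ is strictly closer to $U_{k+1}$ than $x$ is. Thus along a trajectory of $P$ the level never decreases, and it equals $k$ fewer than $2^{k+1}$ times. It follows that if $P^j(x) = y$ and $j \ge 1$, then $j < 2^{\ell(y)+2}$. As $P$ is finite-to-one, the number
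\[
D(y) = \sum_{j \ge 0} \# \{x \in W : P^j(x) = y\}
\]
is finite for every $y \in W$, and it satisfies
\begin{equation}
\label{eq:desc}
D(y) = 1 + \sum_{x \,:\, P(x) = y} D(x).
\end{equation}

\emph{Step 3: the pairs.}
Let $\rho(x) = P(x)$ if $D(x)$ is odd, and $\rho(x) = x$ if $D(x)$ is even. The fiber $\rho^{-1}(y)$ consists of the points $x \in P^{-1}(y)$ with $D(x)$ odd, together with $y$ itself if $D(y)$ is even. By \eqref{eq:desc} it has an even number of elements. Split each fiber into consecutive pairs, and let $\pi$ send both points of a pair to the first of them. Since $\rho$ is a piecewise translation and $\rho(\pi(x)) = \rho(x)$, the difference $\pi(x) - x$ takes finitely many values, all in $G$.
\end{proof}

\subsection{From fractional matchings to equidecompositions}

\begin{proposition}
\label{prop:high}
Suppose that $r \ge n+2$. If two bounded measurable sets $W, W' \subset \R^n$ with nonempty interiors admit a fractional matching $w$, then $W \sim W'$.
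\end{proposition}

\begin{proof}
Lemma \ref{lem:two} gives two-to-one piecewise translations $\pi$ from $W$ onto a set $A$, and $\pi'$ from $W'$ onto a set $B$. The function
\[
(a,b) \mapsto \frac12 \sum_{x \,:\, \pi(x) = a} \; \sum_{y \,:\, \pi'(y) = b} w(x,y)
\]
is a fractional matching between $A$ and $B$. By Lemma \ref{lem:half} there is also one, say $h$, with values in $\{0,\frac12,1\}$.

Regard $A$ and $B$ as the two sides of a bipartite multigraph, with $2h(a,b)$ edges between $a$ and $b$. There are exactly two edges at each vertex. We order them by their other endpoints, with parallel edges numbered $1$ and $2$. Assign the two edges at $a \in A$, in order, to the two points of $\pi^{-1}(a)$, and the two edges at $b \in B$ to the two points of $(\pi')^{-1}(b)$.

Each edge now carries one point $x \in W$ and one point $y \in W'$, and each point of either set is used exactly once. Hence $x \mapsto y$ is a measurable bijection from $W$ onto $W'$. It is a piecewise translation, because each term in $y - x = (y-b) + (b-a) + (a-x)$ lies in a fixed finite subset of $G$.
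\end{proof}

\section{Bounded remainder sets}
\label{s:brs}

\subsection{}
Let $\alpha \in \R^n$ be \emph{totally irrational}, that is, $1, \alpha_1, \dots, \alpha_n$ are rationally independent. Equivalently, the group
\[
G = \Z\alpha + \Z^n
\]
is dense in $\R^n$. For a bounded measurable set $A \subset \R^n$ we put $\chi_A(x) = \#(A \cap (x + \Z^n))$. One calls $A$ a \emph{bounded remainder set} with respect to $\alpha$ if, for some constant $C$,
\begin{equation}
\label{eq:brs}
\Big| \sum_{k=0}^{N-1} \chi_A(x + k\alpha) - N \mes A \Big| \le C
\quad \text{for all $N \ge 1$ and a.e.\ $x$.}
\end{equation}

Grepstad and Lev \cite{GL15} proved the following theorem for Riemann measurable sets, and asked whether it holds in general. Their question was answered in \cite{EGKL25}.

\begin{theorem}[{\cite[Theorem 3.1]{EGKL25}}]
\label{thm:brs}
Any two bounded remainder sets $A, B \subset \R^n$ with respect to $\alpha$ such that $\mes A = \mes B$ are $(\Z\alpha + \Z^n)$-equidecomposable up to measure zero with measurable pieces.
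\end{theorem}

\subsection{}
The proof in \cite{EGKL25} enumerates the points of $A$ and of $B$ in each orbit and matches points with the same index. That matching depends on a base point in the orbit, which cannot be chosen measurably. We keep the enumeration, and remove the dependence by shifting the index by a transfer function. Transfer functions are a classical tool in this subject, see \cite{GL15}.

\begin{proposition}
\label{prop:low}
Let $G = \Z\alpha + \Z^n$, and let $A, B \subset \R^n$ be bounded measurable sets. Suppose that there are positive integers $C$ and $L$ such that for a.e.\ $x$,
\begin{enumerate}
\item[(i)] $\big| \sum_{k=0}^{N-1} (\chi_A - \chi_B)(x + k\alpha) \big| \le C$ for all $N \ge 1$;
\item[(ii)] both $\sum_{k=0}^{L-1} \chi_A(x + k\alpha)$ and $\sum_{k=0}^{L-1} \chi_B(x + k\alpha)$ are positive.
\end{enumerate}
Then $A \sim B$.
\end{proposition}

\begin{proof}
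The function
\[
s(x) = \limsup_{N \to \infty} \sum_{k=0}^{N-1} (\chi_A - \chi_B)(x + k\alpha)
\]
is measurable, integer valued, $\Z^n$-periodic and bounded by $C$ in modulus. Separating the term $k=0$ gives
\begin{equation}
\label{eq:transfer}
s(x) = \chi_A(x) - \chi_B(x) + s(x + \alpha).
\end{equation}

The coset $x + G$ is the disjoint union of the \emph{layers} $x + k\alpha + \Z^n$, $k \in \Z$. Order its points first by $k$, and lexicographically within each layer. This order depends only on the coset. For some constant $q$, each layer contains at most $q$ points of $A$ and at most $q$ points of $B$. By (ii), any $L$ consecutive layers meet both sets.

We may thus list $A \cap (x+G)$ in increasing order as $a_j(x)$, $j \in \Z$, where $a_0(x)$ is the first point in the layers with $k \ge 0$. List $B \cap (x+G)$ as $b_j(x)$ in the same way, and define
\begin{equation}
\label{eq:formula}
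\varphi(a_j(x)) = b_{j - s(x)}(x), \quad j \in \Z.
\end{equation}
This bijection from $A \cap (x+G)$ onto $B \cap (x+G)$ is unchanged if we add a vector of $\Z^n$ to $x$. It is also unchanged if we add $\alpha$ to $x$, by \eqref{eq:transfer} and the identities
\[
a_j(x + \alpha) = a_{j + \chi_A(x)}(x), \qquad
b_j(x + \alpha) = b_{j + \chi_B(x)}(x).
\]
So it depends only on the coset, and \eqref{eq:formula} defines a bijection $\varphi : A \to B$.

To compute $\varphi(x)$ for $x \in A$ we may use $x$ itself as the base point, which shows that $\varphi$ is measurable. Moreover $x = a_j(x)$ for some $0 \le j < q$, so $\varphi(x) = b_i(x)$ with $|i| < q + C$. This point lies in a layer with $|k| \le L(q+C)$. Since $\varphi(x) - x$ also belongs to the bounded set $B - A$, it takes only finitely many values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brs}]
We may assume that $\mes A = \mes B > 0$. Let $C$ be an integer such that \eqref{eq:brs} holds for both sets. Then (i) holds with the constant $2C$, and (ii) holds for any integer $L > C/\mes A$.
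\end{proof}

\section{Bounded distance equivalent cut-and-project sets}
\label{s:bde}

\subsection{}
Let $p_1$ and $p_2$ be the projections of $\R^m \times \R^n$ onto its two factors. Fix a lattice $\Gamma \subset \R^m \times \R^n$ on which $p_1$ is injective, and for which
\[
G = p_2(\Gamma)
\]
is dense in $\R^n$. A bounded \emph{window} $W \subset \R^n$ determines the \emph{cut-and-project set}
\[
\Lambda(\Gamma, W) = p_1(\Gamma_W), \quad \text{where} \quad
\Gamma_W = \{\gamma \in \Gamma : p_2(\gamma) \in W\}.
\]
Two subsets of $\R^m$ are \emph{bounded distance equivalent} if some bijection between them has bounded displacement. A bounded set is \emph{Riemann measurable} if its boundary has measure zero.

\begin{theorem}[{\cite[Theorem 4.1]{EGKL25}}]
\label{thm:bde}
Suppose that the windows $W, W' \subset \R^n$ are bounded, Riemann measurable and of positive measure, and that $\Lambda(\Gamma, W)$ is bounded distance equivalent to $\Lambda(\Gamma, W')$. Then $W$ and $W'$ are $p_2(\Gamma)$-equidecomposable up to measure zero with measurable pieces.
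\end{theorem}

We refer to \cite{EGKL25} for the history of this statement. Note that $p_2$ is not assumed to be injective on $\Gamma$.

\subsection{}
Averaging a non-measurable matching to obtain a measurable fractional one is a known device, see \cite{Weh92}, \cite{Lac96}, \cite{CS22}. Here it can be applied directly to the single bijection that we are given, so there is no need to transfer that bijection to translates of the windows.

\begin{lemma}
\label{lem:average}
Under the assumptions of Theorem \ref{thm:bde}, the sets $W$ and $W'$ admit a fractional matching.
\end{lemma}

\begin{proof}
Since $p_1$ is injective on $\Gamma$, the given bijection lifts to a bijection $\psi : \Gamma_W \to \Gamma_{W'}$. The first projection of $\psi(\gamma) - \gamma$ is bounded by assumption, and the second lies in $W' - W$. Hence $\psi(\gamma) - \gamma$ ranges over a finite set $E \subset \Gamma$. The sets
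\[
Y_e = \{\gamma \in \Gamma_W : \psi(\gamma) = \gamma + e\}, \quad e \in E,
\]
partition $\Gamma_W$, and the sets $Y_e + e$ partition $\Gamma_{W'}$.

For $Y \subset \Gamma$ and $R \ge 1$, consider the measure on $\R^n$ given by
\[
\nu_R[Y] = R^{-m} \sum_{\gamma \in Y, \; |p_1(\gamma)| \le R} \delta_{p_2(\gamma)}.
\]
Let $K \subset \R^n$ be a closed ball. The lattice $\Gamma$ has a bounded fundamental domain, so comparing volumes gives the following as $R \to \infty$:
\begin{enumerate}
\item[(a)] $\nu_R[\Gamma](K)$ stays bounded, and stays away from zero if $K$ is large enough;
\item[(b)] for fixed $c$, only $O(R^{m-1})$ points $\gamma \in \Gamma_K$ satisfy $R - c \le |p_1(\gamma)| \le R + c$.
\end{enumerate}
By (a), along some sequence $R \to \infty$ we have $\nu_R[\Gamma] \to \nu \ne 0$ and $\nu_R[Y_e] \to \nu_e$ for all $e \in E$. The convergence is vague, that is, tested on continuous functions with compact support. By (b), for any $Y \subset \Gamma$ and any fixed $\gamma \in \Gamma$, the difference between $\nu_R[Y + \gamma]$ and the translate of $\nu_R[Y]$ by $p_2(\gamma)$ tends vaguely to zero.

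Taking $Y = \Gamma$ shows that $\nu$ is invariant under $G$, and by density under all translations. So $\nu = \kappa \, dx$ for some $\kappa > 0$.

The sum $\sum_e \nu_R[Y_e]$ is the restriction of $\nu_R[\Gamma]$ to $W$. Since $\nu(\partial W) = 0$, in the limit we obtain $\sum_e \nu_e = \kappa \one_W \, dx$. By the Radon--Nikodym theorem, $\nu_e = \kappa f_e \, dx$, where $f_e \ge 0$ and $\sum_e f_e = \one_W$ a.e. In the same way $\sum_e \nu_R[Y_e + e]$ is the restriction of $\nu_R[\Gamma]$ to $W'$, which gives $\sum_e f_e(y - p_2(e)) = \one_{W'}(y)$ a.e. Therefore
\[
w(x,y) = \sum_{e \in E \,:\, p_2(e) = y - x} f_e(x)
\]
is a fractional matching between $W$ and $W'$.
\end{proof}

\subsection{}
It remains to combine this lemma with the two propositions.

\begin{proof}[Proof of Theorem \ref{thm:bde}]
Let $w$ be the fractional matching from Lemma \ref{lem:average}. Both windows have nonempty interior, since they have positive measure and null boundary. If $G$ has rank at least $n+2$, then $W \sim W'$ by Proposition \ref{prop:high}.

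Otherwise $G$ has rank $n+1$. A basis of $G$ spans $\R^n$, so it contains $n$ linearly independent vectors. After a linear change of coordinates we thus have $G = \Z\alpha + \Z^n$, where $\alpha$ is totally irrational because $G$ is dense. We check the two conditions of Proposition \ref{prop:low} for $W$ and $W'$.

Choose an integer $c$ such that $w(y,y') > 0$ only if $y' - y \in k\alpha + \Z^n$ for some $|k| \le c$, and let $q$ be an upper bound for $\chi_W$ and $\chi_{W'}$. Let $I$ be the union of the layers $x + k\alpha + \Z^n$, $0 \le k < N$. By \eqref{eq:frac}, for a.e.\ $x$,
\[
\sum_{k=0}^{N-1} (\chi_W - \chi_{W'})(x + k\alpha)
= \sum_{y \in I, \; y' \notin I} w(y,y') - \sum_{y \notin I, \; y' \in I} w(y,y').
\]
In every nonzero term on the right, the point belonging to $I$ lies in one of the first $c$ or the last $c$ layers. So each of the two sums is between $0$ and $2cq$, and (i) follows.

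The multiples of $\alpha$ are dense in the torus $\R^n/\Z^n$. Hence the translates by these multiples of the projection of the interior of $W$ cover the torus, and by compactness finitely many of them do. The same is true for $W'$. This gives (ii) for large $L$, and we conclude that $W \sim W'$.
\end{proof}

\end{document}
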